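\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,body={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cC{\mathcal C}
\newcommand\cQ{\mathcal Q}
\newcommand\cV{\mathcal V}
\newcommand\cM{\mathcal M}
\newcommand\cA{\mathcal A}
\newcommand\eps{\varepsilon}
\def\hdim{\dim_H}

\begin{document}

\title{Affine embeddings into self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,F\subset\R^d$ be nontrivial self-similar sets with $\hdim E<1$, and suppose that $E$ contains an affine or $C^1$ copy of $F$. We prove that every contraction ratio of $F$ is a product of non-negative rational powers of the ratios of $E$, provided that the linear parts of the maps defining $E$ generate a virtually cyclic group, or a virtually abelian group of matrices with algebraic entries. No separation condition is imposed on either set, and the translations are arbitrary. On the line this covers every $E$ with commensurable or algebraic ratios. For arbitrary rotations we reach the same conclusion under the asymptotically weak separation condition and a Diophantine condition on the ratios of $E$ alone.
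\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set $F\subset\R^d$ can be \emph{affinely embedded} into $E\subset \R^d$ if some invertible affine map carries $F$ into $E$. We study the arithmetic relations that such an embedding forces between two self-similar sets, when the pieces of $E$ are allowed to overlap.

By an \emph{iterated function system} (IFS) we mean a finite family $\Phi=\{\phi_i\}_{i=1}^\ell$ of contracting similitudes
\[
\phi_i(x)=L_ix+\tau_i,
\]
where $L_i$ is an orthogonal matrix multiplied by the \emph{ratio} $\rho_i\in(0,1)$. Its \emph{attractor}, or \emph{self-similar set}, is the non-empty compact set $E$ with $E=\bigcup_i\phi_i(E)$. It is \emph{nontrivial} if it has more than one point. The \emph{strong separation condition} (SSC) asks that this union be disjoint. The weaker \emph{open set condition} (OSC) asks for a non-empty open set that contains its images under the $\phi_i$, these being disjoint. For a word $w=i_1\dots i_n$ we write $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_n}$, and define $L_w$ and $\rho_w$ likewise.

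Feng, Huang and Rao proposed the following.

\begin{conj}[\cite{FHR}]\label{conj}
Let $E,F\subset\R^d$ be nontrivial totally disconnected self-similar sets, generated by IFSs with ratios $\rho_i$ and $\gamma_j$ respectively. If $F$ can be affinely embedded into $E$, then for every $j$,
\begin{equation}\label{eq:comm}
\gamma_j=\prod_{i=1}^\ell\rho_i^{t_{i,j}}\quad\text{for some rational numbers } t_{i,j}\ge0.
\end{equation}
\end{conj}

They proved it when $\Phi$ satisfies the SSC, the $\rho_i$ are equal, and $\hdim E<1/2$. Feng and Xiong \cite{FX} allowed unequal ratios. Their theorem gives \eqref{eq:comm} when $\Phi$ satisfies the SSC and $\hdim E<c$. Here $c=1/4$ if $\ell=2$, and otherwise $c=1/(2\lambda+2)$, where $\lambda$ is the rank of $\log\rho_1,\dots,\log\rho_\ell$ over $\Q$. See \cite{Alg,BakS} for further cases.

More is known on the line. For equal ratios and $\hdim E<1$, the conjecture was proved by Shmerkin \cite{Shm} under the OSC and by Wu \cite{Wu} under the SSC; the case of self-embeddings goes back to Feng and Wang \cite{FW}. Algom, Hochman and Wu \cite{AHW} treated strongly separated sets under a Diophantine condition on the ratios of both systems, which includes the case where all of them are algebraic. Shmerkin and Usuki \cite{SU} have obtained a slicing theorem under the OSC and a condition of the same kind.

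All these results assume the OSC or the SSC for $\Phi$. This allows a small piece of the embedded copy to be magnified to a new embedding. With overlaps, such a piece may be shared among an unbounded number of cylinders. Our aim is to remove the separation hypothesis from the theorem of Feng and Xiong, and at the same time to replace $c$ by $1$.

Put $\rho_*=\min_i\rho_i$ and $\cV_n=\{w:\rho_*2^{-n}\le\rho_w\le\rho_*^{-1}2^{-n}\}$, and let
\[
\cM_n=\sup_{x\in\R^d}\#\{\phi_w:\ w\in\cV_n,\ |\phi_w(0)-x|\le2^{-n}\}.
\]
This counts distinct maps rather than words.

\begin{defn}
The IFS $\Phi$ satisfies the \emph{asymptotically weak separation condition} (AWSC) if $\log\cM_n=o(n)$. Its ratios are \emph{Diophantine} if there are $c_0,\nu>0$ such that, for every $p\in\Z^\ell$, the number $\sum_ip_i\log\rho_i$ is either zero or of modulus at least $c_0|p|^{-\nu}$.
\end{defn}

The AWSC was introduced by Feng \cite{Feng}. It is usually stated with a stopping set of words in place of $\cV_n$, which makes no difference. By the Borel--Cantelli lemma, almost every vector of ratios is Diophantine. So is every vector with $\lambda=1$, and, by Baker's theorem \cite[Theorem 3.1]{BakA}, every vector of algebraic numbers.

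Recall that a group is virtually cyclic (abelian) if it has a cyclic (abelian) subgroup of finite index. The main result of the paper is as follows.

\begin{thm}\label{thm:main}
Let $E,F\subset\R^d$ be nontrivial self-similar sets generated by $\Phi$ and $\Psi$, with ratios $\rho_i$ and $\gamma_j$. Suppose that $\hdim E<1$ and that one of the following holds.
\begin{itemize}
\item[(a)] The group generated by $L_1,\dots,L_\ell$ is virtually cyclic.
\item[(b)] This group is virtually abelian, and the $L_i$ have algebraic entries.
\item[(c)] $\Phi$ satisfies the AWSC and has Diophantine ratios.
\end{itemize}
If $f(F)\subset E$ for a $C^1$-diffeomorphism $f$ of $\R^d$, in particular if $F$ can be affinely embedded into $E$, then \eqref{eq:comm} holds for every $j$.
\end{thm}

Nothing is assumed about $\Psi$. In (a) and (b), nothing is assumed about the translations $\tau_i$ either. Case (a) contains every IFS whose maps have a common linear part. In (b) the group is automatically virtually abelian if $d\le2$. On the line the theorem reads as follows.

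\begin{cor}
Let $E\subset\R$ be a self-similar set with $\hdim E<1$ and arbitrary overlaps. If its ratios are all algebraic, or all rational powers of one number, then Conjecture~\ref{conj} holds for $E$ and every $F$.
\end{cor}

For example, there is no real $t$ for which the attractor of $\{x/4,\ x/4+1,\ x/4+t\}$ contains an affine copy of the middle-third Cantor set. Case (c) allows arbitrary rotations in every dimension. It also covers exponentially separated systems on the line with Diophantine ratios and $\hdim E<1$, since these satisfy the AWSC by \cite[Corollary 1.2]{Hoc} and \cite[Theorem 1.2]{BF}.

The example $E=[0,1]$ shows that the bound $\hdim E<1$ cannot be relaxed in Theorem~\ref{thm:main}. We have not been able to prove the conjecture for \emph{every} $E$ with $\hdim E<1$. In particular, Theorem~\ref{thm:main} does not recover the result of \cite{FX} for ratios that are not Diophantine.

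The proof rests on two statements. The first needs no arithmetic hypothesis.

\begin{thm}\label{thm:approx}
Suppose that $\Phi$ satisfies the AWSC and $\hdim E<1$. Let $F$ be generated by two similitudes of the same ratio $\gamma$ satisfying the SSC, and suppose that $f(F)\subset E$ for a $C^1$-diffeomorphism $f$. Then there are integers $q_n\ge1$ and vectors $p_n\in\Z_{\ge0}^\ell$ such that
\[
q_n+|p_n|\le2^{o(n)}\quad\text{and}\quad\Bigl|q_n\log\gamma-\sum_{i=1}^\ell p_{n,i}\log\rho_i\Bigr|\le2^{-n}.
\]
\end{thm}

The second shows that the separation it needs is automatic in cases (a) and (b).

\begin{thm}\label{thm:awsc}
If $\hdim E<1$ and $\Phi$ satisfies {\rm(a)} or {\rm(b)}, then $\Phi$ satisfies the AWSC.
\end{thm}

Barral and Feng \cite[Theorem 1.3]{BF} proved this on the line for maps $x/\beta+\tau_i$, with $\beta$ an algebraic integer and $\tau_i$ algebraic.

Several ideas in the proofs come from earlier work. Following the relative scale of an embedding along a multi-rotation is the method of \cite{FX}. Exploiting the dimension of that scale by evaluating embeddings at points of $F$ is due to \cite{AHW}. The passage to stationary limits is Furstenberg's \cite{Fur}. Proposition~\ref{prop:growth} is a variant of Hochman's inverse theorem \cite{Hoc} for summands that are only nearly independent, and its proof follows his scheme; Shmerkin's inverse theorem \cite{Shm} is a related robust form. In Theorem~\ref{thm:awsc} we detect entropy hidden at very small scales. This idea, and the use of the small size of iterated sumsets, are taken from the recent proofs of the exact overlaps conjecture \cite{OAI,KK}. Those proofs concern independent digits, which are not available here.

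Section~\ref{sec:growth} contains the entropy estimate, and Section~\ref{sec:coding} applies it to stationary codings of $E$. Theorem~\ref{thm:awsc} is proved in Section~\ref{sec:awsc}, and Theorems~\ref{thm:approx} and~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:questions} lists some questions.

\section{Entropy of sums of almost independent vectors}\label{sec:growth}

Logarithms are to base $2$. Probability spaces are standard, so conditional laws exist. We write $H$ for Shannon entropy and $I$ for mutual information. For $X\in\R^d$ and $k\in\Z$, let $[X]_k=\lfloor2^kX\rfloor\in\Z^d$, which we identify with the dyadic cube of level $k$ containing $X$. For a bounded random vector $X$, a $\sigma$-algebra $\cG$ and $j\le k$, put
\[
H_k(X|\cG)=H([X]_k\mid\cG),\qquad H_{j,k}(X|\cG)=H_k(X|\cG)-H_j(X|\cG).
\]
Thus $H_{j,k}(X|\cG)=H([X]_k\mid[X]_j,\cG)$. It is at most $d(k-j)$, and it decreases when $\cG$ is enlarged.

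We use the following standard facts freely. The quantities $H_k(X|\cG)$ and $H_{j,k}(X|\cG)$ change by $O(1)$ if $X$ is perturbed by $O(2^{-k})$, translated by a $\cG$-measurable vector, or multiplied by a $\cG$-measurable matrix of bounded norm and inverse. Conditioning on $X'$ then gives
\begin{equation}\label{eq:mono}
H_{j,k}(X+X')\ge H_{j,k}(X)-O(1)\quad\text{for independent }X,X'.
\end{equation}
Let $U,W$ be independent, and let $\Sigma$ be a sum of $r$ independent copies of $U$, independent of $W$. The Kaimanovich--Vershik inequality \cite{KV} (see also \cite[Section 4]{Hoc}), applied to the discretized vectors, gives
\begin{equation}\label{eq:KV}
H_k(W+\Sigma)-H_k(W)\le r\bigl(H_k(W+U)-H_k(W)\bigr)+O(r).
\end{equation}

\begin{lem}\label{lem:spread}
Let $0<\eta\le1$. Let $(Z,Z')$ be an exchangeable pair of bounded random vectors with $|Z-Z'|\le\sqrt d\,2^{-k}$ and $\PP(|Z-Z'|\ge\eta2^{-k})\ge\eta$. If $\Sigma$ is a sum of $4^m$ independent copies of $Z$, then
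\[
H_{k-m,k}(\Sigma)\ge m-2\log(1/\eta)-O_d(1).
\]
\end{lem}

\begin{proof}
Take independent copies $(Z_i,Z_i')$, $1\le i\le4^m$, generating a $\sigma$-algebra $\cG$, and independent fair signs $\epsilon_i$. By exchangeability we may take
\[
\Sigma=\tfrac12\sum_i(Z_i+Z_i')+\tfrac12\sum_i\epsilon_i(Z_i-Z_i').
\]
Given $\cG$, its variance is $O(4^{m-k})$, so $H_{k-m}(\Sigma|\cG)=O(1)$.

Let $N$ be the number of $i$ with $|Z_i-Z_i'|\ge\eta2^{-k}$. For at least $N/d$ of these, one and the same coordinate of $Z_i-Z_i'$ has modulus at least $\eta2^{-k}/\sqrt d$. The Erd\H{o}s--Littlewood--Offord theorem \cite{Erd} says that a randomly signed sum of $n$ reals of modulus at least $a$ lies in a given open interval of length $2a$ with probability $O((n+1)^{-1/2})$. Hence, given $\cG$, every cube of level $k$ contains $\Sigma$ with probability $O(\eta^{-1}(N+1)^{-1/2})$.

As $N$ is binomial, $\EE\,(N+1)^{-1}\le(4^m\eta)^{-1}$. Jensen's inequality gives $\EE\log(N+1)\ge2m+\log\eta$, and so $H_k(\Sigma|\cG)\ge m+\frac32\log\eta-O(1)$. The lemma follows from $H_{k-m,k}(\Sigma)\ge H_{k-m,k}(\Sigma|\cG)$.
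\end{proof}

\begin{lem}\label{lem:indep}
Let $0<\sigma<1$ and $\eps>0$. For every sufficiently large $m$ there is $C_m>0$ with the following property. Let $U,W$ be independent with values in $[0,1)^d$, and let $M\ge m$. For $m\le k\le M$, let $\cQ_k$ be a family of at most $2^{\sigma m}$ cubes of level $k$, determined by $[W]_{k-m}$, and put $p_k=\PP([W]_k\notin\cQ_k)$. Then
\[
H_M(U)\le\eps M+\frac{2d^2}{1-\sigma}\sum_{k=m}^Mp_k+C_m\bigl(H_M(U+W)-H_M(W)\bigr)+O_m(1).
\]
\end{lem}

\begin{proof}
Fix an integer $a\ge1$. For a given $k$, let $U'$ be a conditionally independent copy of $U$ given $[U]_k$. Call $k$ \emph{active} if $\PP(|U-U'|\ge2^{-k-a})\ge2^{-a}$, and let $\cA$ be the set of active $k\in[m,M]$. If $k$ is not active, then
\[
H_{k,k+a}(U)=H([U]_{k+a}\mid[U]_k,U')\le1+d\log3+2^{-a}da=O(1).
\]
Since $\sum_{k=0}^{M-1}H_{k,k+a}(U)\ge a(H_M(U)-da)$, we obtain
\begin{equation}\label{eq:active}
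H_M(U)\le O(M/a)+d\,\#\cA+d(m+a).
\end{equation}

Let $\Sigma$ be a sum of $4^m$ independent copies of $U$, independent of $W$, and put $D_k=H_{k-m,k}(W+\Sigma)-H_{k-m,k}(W)$. By \eqref{eq:mono}, $D_k\ge-O(1)$. We also have $H_{k-m,k}(W)\le\sigma m+1+dmp_k$. If $m$ is large in terms of $a$ and $\sigma$, then \eqref{eq:mono} and Lemma~\ref{lem:spread} give
\[
D_k\ge\tfrac12(1-\sigma)m-dmp_k\quad\text{for }k\in\cA.
\]
On the other hand, telescoping and \eqref{eq:KV} give
\[
\sum_{k=m}^MD_k\le m\bigl(H_M(W+\Sigma)-H_M(W)\bigr)+2dm^2\le m4^m\Delta+O_m(1),
\]
where $\Delta=H_M(U+W)-H_M(W)$. Therefore
\[
\tfrac12(1-\sigma)\,\#\cA\le O(M/m)+d\sum_{k=m}^Mp_k+4^m\Delta+O_m(1).
\]
Insert this in \eqref{eq:active}, taking first $a$ and then $m$ large.
\end{proof}

In the rest of this section $U$, $W$ and $\cG$ may depend on a parameter $n\to\infty$, and $U,W$ are bounded uniformly in $n$.

\begin{defn}
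We call $W$ \emph{thin over} $\cG$ if there is $\sigma\in(0,1)$ such that the following holds for every $\delta>0$, all large $m$, and all $n$ large in terms of $m$ and $\delta$. For $m\le k\le n$ there are families $\cQ_k$ of at most $2^{\sigma m}$ cubes of level $k$, measurable with respect to $\cG$ and $[W]_{k-m}$, such that
\[
\sum_{k=m}^n\PP([W]_k\notin\cQ_k)\le\delta n.
\]
When $\cG$ is trivial we just say that $W$ is \emph{thin}.
\end{defn}

If $W$ is thin and $A$ is a $\cG$-measurable matrix of bounded norm and inverse, then $AW$ is thin over $\cG$. Indeed, $A$ and $[AW]_{k-m}$ leave $O(1)$ possibilities for $[W]_{k-m}$, and the image of a cube meets $O(1)$ cubes of the same level. So it is enough to increase $\sigma$ slightly.

\begin{prop}\label{prop:growth}
Suppose that $W$ is thin over $\cG$, and that
\[
I([U]_n;[W]_n\mid\cG)=o(n),\qquad H_n(U+W|\cG)\le H_n(W|\cG)+o(n).
\]
Then $H_n(U|\cG)=o(n)$.
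\end{prop}

\begin{proof}
Fix $\eps,\delta>0$, a large $m$, and $M\ge m$. Decreasing $n$ by less than $M$, we may assume that $M$ divides $n$. Let $j$ run over $0,M,\dots,n-M$. Let $\cF_j$ be generated by $\cG$, $[U]_j$ and $[W]_j$, and put
\[
I_j=I([U]_{j+M};[W]_{j+M}\mid\cF_j).
\]
By the chain rule, $\sum_jI_j\le I([U]_n;[W]_n\mid\cG)=o(n)$. Hence $\sum_j\sqrt{I_j}=o(n)$.

Let $\tilde U,\tilde W$ be conditionally independent given $\cF_j$, with the same conditional laws as $U,W$. By Pinsker's inequality, the conditional laws of $([U]_{j+M},[W]_{j+M})$ and $([\tilde U]_{j+M},[\tilde W]_{j+M})$ are at expected total variation distance at most $\sqrt{I_j}$. Two laws on $N$ points at distance $t$ have entropies within $t\log N+1$ of each other. Thus
\[
H_{j+M}(\tilde U+\tilde W|\cF_j)\le H_{j+M}(U+W|\cF_j)+O\bigl(M\sqrt{I_j}+1\bigr).
\]
Conditionally on $\cF_j$, rescale $\tilde U$ and $\tilde W$ from their cubes of level $j$ to the unit cube, and apply Lemma~\ref{lem:indep}. Taking expectations, we get
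\begin{multline*}
H_{j+M}(U|\cF_j)\le\eps M+\frac{2d^2}{1-\sigma}\sum_{k=j+m}^{j+M}\PP([W]_k\notin\cQ_k)\\
+C_m\bigl(H_{j+M}(U+W|\cF_j)-H_{j+M}(W|\cF_j)\bigr)+O_m\bigl(M\sqrt{I_j}+1\bigr).
\end{multline*}

We now sum over $j$. As $\cF_j$ leaves $O(1)$ possibilities for $[U+W]_j$,
\[
\sum_jH_{j+M}(U+W|\cF_j)\le H_n(U+W|\cG)+O(n/M).
\]
Also
\[
\sum_jH_{j+M}(W|\cF_j)\ge H_{0,n}(W\mid\cG,[U]_n)\ge H_n(W|\cG)-o(n),
\]
and the same holds with $U$ and $W$ exchanged. Consequently
\[
\limsup_{n\to\infty}\frac1nH_n(U|\cG)\le\eps+\frac{2d^2\delta}{1-\sigma}+O_m(1/M).
\]
Let $M\to\infty$, and then $\eps,\delta\to0$.
\end{proof}

\section{Stationary codings}\label{sec:coding}

In this section $\Phi$ is any IFS whose attractor satisfies $\hdim E<1$. The box-counting dimension of a self-similar set equals its Hausdorff dimension \cite{Fal}, so it too is less than $1$.

Order the finite words first by length and then lexicographically. A word is \emph{reduced} if it is the first word defining its map. Subwords of reduced words are reduced. By K\"onig's lemma, every point of $E$ is coded by an infinite word all of whose prefixes are reduced.

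We cut an infinite word $\omega$ according to scale. Let $w_j$ be its shortest prefix with $\rho_{w_j}\le2^{-j}$, and write $w_{j+1}=w_j\xi_j$. The \emph{pieces} $\xi_j$ are words of bounded length, possibly empty, so they belong to a finite set. For any sequence we write $\xi_s^t=(\xi_s,\dots,\xi_{t-1})$. The concatenation of a block $\xi_j^{j+n}$ of pieces belongs to $\cV_n$. We call the block \emph{admissible} if this concatenation is reduced.

\begin{lem}\label{lem:cuts}
A given map is the composition of only $O(n)$ admissible blocks of length $n$.
\end{lem}

\begin{proof}
The map determines the reduced word $w$, which has length $O(n)$. Put $a=2^j\rho_{w_j}\in(\rho_*,1]$. The first $i$ pieces of the block form the shortest prefix $u$ of $w$ with $a\rho_u\le2^{-i}$. The cuts therefore change only when $a$ crosses one of the numbers $2^{-i}/\rho_u$. For each $u$, only $O(1)$ of these lie in $(\rho_*,1]$.
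\end{proof}

A \emph{stationary coding} is a stationary process $(\xi_j)_{j\ge0}$ all of whose blocks are admissible. We associate with it the word $w_t=\xi_0\cdots\xi_{t-1}\in\cV_t$, the $\sigma$-algebra $\cP_t$ generated by $\xi_0^t$, the point $P_t=\phi_{w_t}(0)$, and the point $y_t\in E$ coded by $\xi_t\xi_{t+1}\cdots$. Thus
\begin{equation}\label{eq:y}
y_0=P_t+L_{w_t}y_t.
\end{equation}
By Lemma~\ref{lem:cuts},
\begin{equation}\label{eq:mult}
H(\xi_0^n\mid[y_0]_n)\le\log\cM_n+O(\log n)\qquad(n\ge2).
\end{equation}
Our stationary codings will come from the following standard construction.

\begin{lem}\label{lem:limit}
For each $N$ in a sequence tending to infinity, let $(\zeta_j)_{j\ge0}$ be a process with values in a fixed finite set, and let $s_j$ be a function of $\zeta_0^j$ with values in a fixed compact metric space. Suppose that $H(\zeta_0^N)\ge(\kappa-o(1))N$. Let $j$ be uniform in $\{0,\dots,N-1\}$ and independent of the process. Then every weak limit of the laws of $(s_{j+i},\zeta_{j+i})_{i\ge0}$ is stationary, and satisfies $H(\zeta_0^n\mid s_0)\ge\kappa n$ for all $n$.
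\end{lem}

\begin{proof}
Stationarity is clear. Before passing to the limit,
\[
H(\zeta_j^{j+n}\mid s_j)\ge\frac1N\sum_{t<N}\bigl(H(\zeta_0^{t+n})-H(\zeta_0^t)\bigr)\ge\frac nNH(\zeta_0^N)-O(n^2/N).
\]
For a finite-valued $\zeta$, the entropy $H(\zeta|s)$ is the infimum of $-\EE\log q(\zeta|s)$ over continuous, strictly positive probability kernels $q$. Hence it is upper semicontinuous in the joint law.
\end{proof}

Fix a stationary coding. Let $h$ be its entropy rate, and put
\[
\iota(n)=H(\xi_0^n)-hn,\qquad v_n=H_n(y_0).
\]
The increments of $H(\xi_0^n)$ decrease to $h$. So $\iota$ is non-negative, non-decreasing and $o(n)$, and $I(\xi_t^{t+n};\cP_t)\le\iota(n)$ for all $t$. Since $\xi_t^{t+n}$ leaves $O(1)$ possibilities for $[y_t]_n$, it follows from \eqref{eq:y} that
\begin{equation}\label{eq:past}
v_{t+n}-v_t\ge H_{t,t+n}(y_0|\cP_t)=H_n(y_t|\cP_t)+O(1)\ge v_n-\iota(n)-O(1).
\end{equation}
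Hence $\liminf v_n/n\ge\limsup v_n/n$, and $\alpha=\lim v_n/n$ exists. Telescoping gives
\begin{equation}\label{eq:avg}
\lim_{T\to\infty}\frac1T\sum_{t<T}(v_{t+n}-v_t)=\alpha n.
\end{equation}

\begin{lem}\label{lem:thin}
The random point $y_0$ is thin.
\end{lem}

\begin{proof}
Fix $\hdim E<s<\sigma<1$, and let $m$ be large. Let $\mu$ be the conditional law of $[y_0]_{t+m}$ given $[y_0]_t$. Let $\mu'$ be its conditional law given both $[y_0]_t$ and $\cP_t$. The expected relative entropy of $\mu'$ with respect to $\mu$ is
\[
J_t=v_{t+m}-v_t-H_{t,t+m}(y_0|\cP_t).
\]
Let $\cQ_{t+m}$ consist of the cubes of $\mu$-measure at least $2^{-\sigma m}$.

By \eqref{eq:y}, the support of $\mu'$ has at most $2^{sm}$ cubes. The set $\mathcal B$ of those outside $\cQ_{t+m}$ thus has $\mu(\mathcal B)\le2^{(s-\sigma)m}$. The relative entropy is at least $\mu'(\mathcal B)\log(1/\mu(\mathcal B))-1$, so
\[
\PP([y_0]_{t+m}\notin\cQ_{t+m})\le\frac{J_t+1}{(\sigma-s)m}.
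\]
By \eqref{eq:past} and \eqref{eq:avg}, the averages of $J_t$ over $t<T$ have upper limit at most $\alpha m-v_m+\iota(m)+O(1)=o(m)$.
\end{proof}

The next result says that, on average, $P_t$ carries almost no entropy just below its own scale. Put
\[
\beta_t(n)=H_{t,t+n}(P_t\mid L_{w_t}),\qquad\beta(n)=\limsup_{T\to\infty}\frac1T\sum_{t<T}\beta_t(n).
\]

\begin{prop}\label{prop:beta}
We have $\beta(n)=o(n)$.
\end{prop}

\begin{proof}
For each $n$, choose $T$ so that the average of $\beta_t(n)$ over $t<T$ is at least $\beta(n)-1$, and the average in \eqref{eq:avg} is at most $\alpha n+1$. Let $t$ be uniform in $\{0,\dots,T-1\}$ and independent of the coding. Let $\cG$ be generated by $t$, $L_{w_t}$ and $[P_t]_t$, and put
\[
U=2^tP_t-[P_t]_t,\qquad W=2^tL_{w_t}y_t.
\]
By Lemma~\ref{lem:thin}, $W$ is thin over $\cG$. Both $\cG$ and $U$ are determined by $t$ and $\xi_0^t$, so \eqref{eq:past} gives
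\[
v_n-\iota(n)-O(1)\le H_n(W\mid\cG,[U]_n)\le H_n(W|\cG)\le v_n+O(1).
\]
In particular $I([U]_n;[W]_n\mid\cG)=o(n)$ and $H_n(W|\cG)=\alpha n+o(n)$.

Moreover $U+W=2^ty_0-[P_t]_t$, and $\cG$ leaves $O(1)$ possibilities for $[y_0]_t$. So $H_n(U+W|\cG)\le\alpha n+O(1)$, by the choice of $T$. Proposition~\ref{prop:growth} now gives $\beta(n)-1\le H_n(U|\cG)=o(n)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:awsc}}\label{sec:awsc}

Hypotheses (a) and (b) enter only through the following lemma. Put $X_n=\{\phi_w(0):w\in\cV_n\}$, and write $rX$ for the $r$-fold sumset $X+\dots+X$.

\begin{lem}\label{lem:count}
Under {\rm(a)} or {\rm(b)}, the set $\{L_w:w\in\cV_n\}$ has $2^{o(n)}$ elements, and there is $C$ such that
\[
\log\#(rX_n)\le Cn\log r\qquad(n\ge1,\ r\ge2).
\]
\end{lem}

\begin{proof}
Words in $\cV_n$ have length $O(n)$, and finitely generated virtually abelian groups have polynomial growth. This gives the first claim. For the second, note that $\phi_w(0)$ is the sum of the vectors $L_u\tau_i$ over the prefixes $ui$ of $w$.

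In case (a), $L_1$ generates a subgroup of finite index. So each $L_u$ has the form $L_1^kg$, with $g$ in a fixed finite set. Comparing ratios shows that $k=O(n)$. Hence, for some $N=O(n)$, every element of $rX_n$ is a sum of at most $rN$ vectors from a fixed list of $N$ vectors. There are at most $\binom{rN+N}{N}\le(e(r+1))^N$ such sums.

In case (b), fix a number field containing the entries of the $L_i$, and a positive integer $q$ that clears their denominators. For some $N=O(n)$, every element of $rX_n$ has the form $q^{-N}\sum_iB_i\tau_i$. Here the entries of the matrices $B_i$ are integers of this field, all of whose conjugates have modulus at most $r2^{O(n)}$. There are at most $(r2^n)^{O(1)}$ choices for the $B_i$.
\end{proof}

The \emph{scale} of a non-zero vector $z$ is the integer $s$ with $2^{-s-1}<|z|\le2^{-s}$. The differences of points of $X_n$ may have arbitrarily large scales. The next lemma shows that only $O(n)$ of these scales matter.

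\begin{lem}\label{lem:label}
Assume {\rm(a)} or {\rm(b)}. For every $\eps>0$ there is $K$ with the following property. For every $n\ge1$ and every random point $Z\in X_n$, there are a function $\Lambda$ on the support of $Z$ and a set $S\subset\Z$ such that
\[
H(\Lambda(Z))\le\eps n+O(1),\qquad\#S\le Kn,
\]
and the scale of $z-z'$ belongs to $S$ whenever $z\ne z'$ and $\Lambda(z)=\Lambda(z')$.
\end{lem}

\begin{proof}
Let $u$ be uniform in $[0,1)^d$ and independent of $Z$. For $k\ge0$, say that $z$ is \emph{$(k,\eta)$-marginal} if $z+u$ is within $\eta2^{-k}$ of the boundary of its cube of level $k+1$. This has probability at most $4d\eta$. Let $Z'$ be a conditionally independent copy of $Z$ given $u$ and $[Z+u]_k$, and put
\[
p_k=\PP([Z+u]_{k+1}\ne[Z'+u]_{k+1}),\qquad S_i=\{k\ge0:p_k\ge2^{-i}\}\quad(i\ge1).
\]

Let $k\in S_i$ and $\eta=2^{-i}/(8d)$. Then $\PP(|Z-Z'|\ge\eta2^{-k})\ge p_k-4d\eta\ge\eta$. By Lemma~\ref{lem:spread} there is $m=O(i)$, independent of $k$, such that a sum $\Sigma$ of $4^m$ independent copies of $Z$ satisfies $H_{k-m,k}(\Sigma)\ge1$. Summing over $k$ and using Lemma~\ref{lem:count}, we obtain
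\begin{equation}\label{eq:Si}
\#S_i\le mH(\Sigma)=O(i^2n).
\end{equation}

Fix $i_0\ge1$ and $\eta_0>0$. For a given $u$, number the children of each cube from $1$ to $2^d$. Among them select one that is most likely to contain $Z+u$, and call it the main child. Let $\Lambda_k(z)$ be the number of the child $[z+u]_{k+1}$ of $[z+u]_k$ in the following two cases:
\begin{itemize}
\item $k\notin S_{i_0}$, and this child is not the main one;
\item $k\in S_{i_0}$, and $z$ is $(k,\eta_0)$-marginal.
\end{itemize}
Otherwise let $\Lambda_k(z)=0$. Put $\Lambda(z)=([z+u]_0,\Lambda_0(z),\Lambda_1(z),\dots)$.

The probability that $\Lambda_k(Z)\ne0$ is at most $4d\eta_0$ if $k\in S_{i_0}$. It is at most $p_k$ otherwise, because $\max_jq_j\ge\sum_jq_j^2$ for a probability vector $q$. A variable in $\{0,\dots,2^d\}$ that is non-zero with probability $p$ has entropy $O(\sqrt p)$. So \eqref{eq:Si} gives
\[
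H(\Lambda(Z)\mid u)\le O(1)+O(n)\Bigl(\sum_{i>i_0}i^22^{-i/2}+i_0^2\sqrt{\eta_0}\Bigr).
\]
Choose $i_0$ and then $\eta_0$ so that the last term is at most $\eps n$. Then fix a value of $u$ for which $H(\Lambda(Z))\le\eps n+O(1)$.

Suppose that $z\ne z'$ and $\Lambda(z)=\Lambda(z')$. Let $k\ge0$ be the last level at which $z+u$ and $z'+u$ share a cube. They lie in different children, and yet $\Lambda_k(z)=\Lambda_k(z')$. So $k\in S_{i_0}$, and neither point is $(k,\eta_0)$-marginal. Hence $\eta_02^{-k}\le|z-z'|\le\sqrt d\,2^{-k}$. We may take for $S$ a bounded neighbourhood of $S_{i_0}$ in $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:awsc}]
Suppose that $\kappa=\limsup_n(\log\cM_n)/n>0$. We will contradict Proposition~\ref{prop:beta}.

\emph{Step 1: a coding with excess entropy.}
For $N$ along a suitable sequence, there are a point $z$ and $2^{(\kappa-o(1))N}$ reduced words $w\in\cV_N$ with $|\phi_w(0)-z|\le2^{-N}$. Choose one of them uniformly, and cut the infinite word $w111\cdots$ into pieces. Put $s_j=\phi_{w_j}^{-1}(z)$ for $j\le N$, and $s_j=s_N$ for $j>N$.

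The block $\xi_0^N$ leaves $O(1)$ possibilities for $w$. Blocks that end before time $N-O(1)$ are admissible. Also $|s_j-y_j|=O(2^{j-N})$ for $j\le N$. So Lemma~\ref{lem:limit} gives a stationary coding with $s_0=y_0$ and $H(\xi_0^n\mid y_0)\ge\kappa n$. Since $H([y_0]_n\mid\xi_0^n)=O(1)$, we get $H(\xi_0^n)\ge v_n+\kappa n-O(1)$. Thus
\begin{equation}\label{eq:excess}
h\ge\alpha+\kappa.
\end{equation}

\emph{Step 2: hiding sparse blocks.}
Put $\eps=\kappa/5$, and take $K$ from Lemma~\ref{lem:label}. We will choose an integer $R\ge2$ in terms of $K$ and $\eps$, then take $n$ large, and finally let $B\to\infty$. Let $\Lambda$ and $S$ be given by Lemma~\ref{lem:label} for $Z=P_n$. Put $T=BRn$, and pick integers
\begin{equation}\label{eq:tb}
t_b\in[\,bRn,\ bRn+(R-1)n\,),\qquad0\le b<B.
\end{equation}
For now the $t_b$ are fixed, and all entropies refer to the coding. We will average over the $t_b$ in Step 5.

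Write the composition of the block $\xi_{t_b}^{t_b+n}$ as $x\mapsto A_bx+Z_b$. Let $\cC$ be generated by the pieces $\xi_j$, $j<T$, outside these $B$ blocks, together with the triples
\[
(A_b,\ [Z_b]_n,\ \Lambda(Z_b)),\qquad0\le b<B.
\]
By stationarity and Lemmas~\ref{lem:count} and~\ref{lem:label}, each triple has entropy at most $(\alpha+2\eps)n$ when $n$ is large. The pieces outside the blocks form $B+1$ runs, each of length at most $2Rn$. Hence
\[
H(\cC)\le h(T-Bn)+(B+1)\iota(2Rn)+B(\alpha+2\eps)n.
\]
On the other hand $H(\xi_0^T)\ge hT$. By Lemma~\ref{lem:cuts}, $\cC$ and the $Z_b$ leave at most $O(n)^B$ possibilities for $\xi_0^T$. With \eqref{eq:excess}, this gives
\begin{equation}\label{eq:lower}
H(Z_0,\dots,Z_{B-1}\mid\cC)\ge(\kappa-3\eps)Bn
\end{equation}
for $n$ large in terms of $R$, uniformly in $B$ and the $t_b$.

Note also that
\begin{equation}\label{eq:PT}
P_T=(\text{a $\cC$-measurable vector})+\sum_{b<B}L_{w_{t_b}}Z_b,
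\end{equation}
and that $L_{w_t}$ is $\cC$-measurable unless $t_b<t<t_b+n$ for some $b$.

\emph{Step 3: recovering the blocks from $P_T$.}
For $b<B$ and $s\in S$, put $k=t_b+s$. Call the pair $(b,s)$ \emph{clear} if
\begin{equation}\label{eq:clear}
\sum_{b'\ne b}\ \sum_{s'\in S,\ t_{b'}+s'\ge k}2^{k-t_{b'}-s'}\le\rho_*^2/4.
\end{equation}
Let $N_0$ be the number of pairs that are not clear. Fix an integer $a$ with $2^a\ge2\sqrt d$. For each pair $(b,s)$ that is not clear, record $[Z_b]_{s+a}$ modulo $2^a+2$. The record has entropy $O(N_0)$. Two points whose difference has scale $s$ give different residues.

Fix a positive integer $D>\max S+\log(4\sqrt d/\rho_*)$, independent of $B$. We claim that $\cC$, the record and $[P_T]_{T+D}$ determine all the $Z_b$.

Indeed, consider two outcomes $(Z_b)\ne(Z_b')$ that agree on $\cC$ and on the record. For each $b$ with $Z_b\ne Z_b'$, the difference has a scale $s_b\in S$. Choose such a $b$ with $k=t_b+s_b$ least. The pair $(b,s_b)$ is clear, since the records agree. By \eqref{eq:PT} and \eqref{eq:clear}, the two values of $P_T$ differ by at least
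\[
\rho_*2^{-k-1}-\rho_*^{-1}\cdot2^{-k}\rho_*^2/4=\rho_*2^{-k-2}>\sqrt d\,2^{-T-D}.
\]
This proves the claim. Therefore
\begin{equation}\label{eq:decode}
H(Z_0,\dots,Z_{B-1}\mid\cC)\le H_{T+D}(P_T|\cC)+O(N_0).
\end{equation}

\emph{Step 4: the entropy of $P_T$.}
Put $t_B=T$. Let $\mathcal T$ be the set of integers $t_b+in<t_{b+1}$ with $b<B$ and $i\ge0$; necessarily $i<2R$. The intervals $[t,t+n]$, $t\in\mathcal T$, cover $[t_0,T]$.

For $t\in\mathcal T$, the $\sigma$-algebra $\cC$ determines $L_{w_t}$. It also determines $P_T-P_t$ to within $O(2^{-t-n})$, because it determines each $Z_b$ to within $O(2^{-n})$. Hence $H_{t,t+n}(P_T|\cC)\le\beta_t(n)+O(1)$, and
\begin{equation}\label{eq:upper}
H_{T+D}(P_T|\cC)\le O(Rn+D)+\sum_{t\in\mathcal T}\bigl(\beta_t(n)+O(1)\bigr).
\end{equation}

\emph{Step 5: averaging.}
Choose the $t_b$ independently and uniformly in the ranges \eqref{eq:tb}. These ranges are disjoint, so a given integer is one of the $t_b$ with probability at most $1/((R-1)n)$. It follows that a given $t$ lies in $\mathcal T$ with probability at most $4/n$.

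It also follows that, given $t_b$, the left side of \eqref{eq:clear} has expectation at most $2K/(R-1)$. By Markov's inequality, $\EE N_0=O(BnK^2/R)$. Fix $R$ so large that the term $O(N_0)$ in \eqref{eq:decode} has expectation at most $\eps Bn$.

Combine \eqref{eq:lower}, \eqref{eq:decode} and \eqref{eq:upper}, take expectations, divide by $B$, and let $B\to\infty$. We obtain
\[
\eps n=(\kappa-4\eps)n\le4R\bigl(\beta(n)+O(1)\bigr)
\]
for all large $n$. This contradicts Proposition~\ref{prop:beta}.
\end{proof}

\section{The proofs of Theorems~\ref{thm:approx} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\psi_0,\psi_1$ generate $F$, and put $\chi=\log(1/\gamma)$. Let $V$ be the linear span of $F-F$, and let $r=\dim V\ge1$. The maps $\psi_i$ preserve the affine hull of $F$, and their linear parts preserve $V$. We cut words over $\{0,1\}$ as in Section~\ref{sec:coding}. Their prefixes are denoted by $w_j'$, their pieces by $\xi_j'$, and the point of $F$ coded by $\xi_j'\xi_{j+1}'\cdots$ by $x_j$.

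\emph{Step 1: a stationary process of affine maps.}
Choose a word $w'$ uniformly in $\{0,1\}^{\lceil N/\chi\rceil}$, and let $x\in F$ be coded by $w'000\cdots$. For each such $x$, fix a coding of $f(x)\in E$ whose prefixes are reduced. Cut both infinite words, and put $\zeta_j=(\xi_j,\xi_j')$. Then $H(\zeta_0^N)\ge N/\chi$.

The maps $f_j=\phi_{w_j}^{-1}\circ f\circ\psi_{w_j'}$ satisfy $f_j(x_j)=y_j$. Let $g_j$ be the first-order Taylor polynomial of $f_j$ at a fixed point of $F$. It is a function of $\zeta_0^j$, and it stays in a compact set of invertible affine maps. Since $f$ is $C^1$, we have $f_j-g_j\to0$ on bounded sets as $j\to\infty$, uniformly in all choices.

Lemma~\ref{lem:limit} thus gives a stationary process $(g_j,\xi_j,\xi_j')$, in which $(\xi_j)$ and $(\xi_j')$ are stationary codings of $E$ and $F$, such that
\begin{equation}\label{eq:proc}
g_{j+1}=\phi_{\xi_j}^{-1}\circ g_j\circ\psi_{\xi_j'},\qquad g_j(x_j)=y_j,\qquad H(\zeta_0^n\mid g_0)\ge n/\chi.
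\end{equation}
Let $A_j$ be the linear part of $g_j$, viewed as a vector in $\R^{d^2}$. Let $r\theta_j$ be the logarithm of the factor by which $A_j$ multiplies $r$-dimensional volume on $V$. Then $\theta_j$ is a bounded Lipschitz function of $A_j|_V$, and
\begin{equation}\label{eq:theta}
\theta_{j+1}-\theta_j=|\xi_j'|\log\gamma-\log\rho_{\xi_j},
\end{equation}
where $|\xi_j'|$ is the length of $\xi_j'$. Our goal is to show that $H_n(\theta_0)=o(n)$.

\emph{Step 2: two independence estimates.}
Apply \eqref{eq:mult} to both IFSs. By the AWSC for $\Phi$ and the SSC for $\{\psi_0,\psi_1\}$,
\[
H(\zeta_0^n\mid[x_0]_n,[y_0]_n)=o(n).
\]
As $g_0$ and $[x_0]_n$ leave $O(1)$ possibilities for $[y_0]_n$, \eqref{eq:proc} gives $H_n(x_0|g_0)\ge n/\chi-o(n)$. But $F$ meets only $O(2^{n/\chi})$ cubes of level $n$. Therefore
\begin{equation}\label{eq:ind1}
H_n(x_0|g_0)=n/\chi+o(n),\qquad I(g_0;[x_0]_n)=o(n).
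\end{equation}

Next let $h'$ be the entropy rate of $(\zeta_j)$. Given $\zeta_0^t$, the matrix $A_t$ is a linear function of $A_0$, and the norm of this function is $\rho_{w_t}^{-1}\gamma^{|w_t'|}=O(1)$. So $[A_0]_n$ and $\zeta_0^t$ leave $O(1)$ possibilities for $[A_t]_n$. Splitting $\zeta_0^{Bn}$ into $B$ blocks, we get
\[
Bnh'\le H(\zeta_0^{Bn})\le H([A_0]_n)+B\bigl(H(\zeta_0^n\mid[A_0]_n)+O(1)\bigr).
\]
Letting $B\to\infty$ shows that $I([A_0]_n;\zeta_0^n)\le H(\zeta_0^n)-nh'+O(1)=o(n)$. Hence
\begin{equation}\label{eq:ind2}
I\bigl([A_0]_n;[x_0]_n,[y_0]_n\bigr)=o(n).
\end{equation}

\emph{Step 3: evaluating $g_0$ at several points.}
Let $x^0,\dots,x^r$ be conditionally independent copies of $x_0$ given $g_0$, and put $y^i=g_0(x^i)$. We apply Proposition~\ref{prop:growth} to
\[
W=y^0,\qquad U=y^1-y^0=A_0(x^1-x^0),
\]
with $\cG$ generated by $[x^0]_n$ and $[x^1]_n$.

The vector $W$ is thin by Lemma~\ref{lem:thin}. Since $U+W=y^1$, symmetry gives $H_n(U+W|\cG)=H_n(W|\cG)$. Finally, $\cG$ and $[A_0]_n$ leave $O(1)$ possibilities for $[U]_n$. So
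\begin{align*}
I([U]_n;[W]_n\mid\cG)&\le I\bigl([A_0]_n;[x^0]_n,[y^0]_n,[x^1]_n\bigr)+O(1)\\
&\le I\bigl([A_0]_n;[x^0]_n,[y^0]_n\bigr)+I\bigl(g_0,x^0;[x^1]_n\bigr)+O(1).
\end{align*}
By conditional independence, the last mutual information equals $I(g_0;[x^1]_n)$. So the right side is $o(n)$, by \eqref{eq:ind1} and \eqref{eq:ind2}, and the proposition applies. The same argument works with $x^i$ in place of $x^1$. If $\mathcal X$ is generated by $[x^0]_n,\dots,[x^r]_n$, we conclude that
\begin{equation}\label{eq:Av}
H_n\bigl(A_0(x^i-x^0)\mid\mathcal X\bigr)=o(n)\qquad(1\le i\le r).
\end{equation}

\emph{Step 4: the entropy of $\theta_0$.}
We claim that the vectors $x^i-x^0$, $1\le i\le r$, almost surely form a basis of $V$.

The set $F$ contains $r+1$ affinely independent points. So there is $p$ such that no proper affine subspace $Y$ of the affine hull of $F$ meets all the sets $\psi_w(F)$ with $|w|=p$. By self-similarity, $Y$ meets at most $(2^p-1)^k$ of the sets $\psi_w(F)$ with $|w|=pk$. Hence $Y\cap F$ meets $O(2^{(1-a)n/\chi})$ cubes of level $n$, with $a>0$ and the implied constant independent of $Y$.

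If some $x^i$ lay in the affine hull of $x^0,\dots,x^{i-1}$ with probability $\delta>0$, we would get
\[
H_n(x_0|g_0)=H_n(x^i\mid g_0,x^0,\dots,x^{i-1})\le(1-a\delta)n/\chi+O(1).
\]
This contradicts \eqref{eq:ind1}, and the claim follows.

The joint law of the $x^i$ does not depend on $n$. So for each $\delta>0$, the volume spanned by this basis is bounded below outside an event of probability at most $\delta$. Outside that event, $\mathcal X$ and the cubes $[A_0(x^i-x^0)]_n$ determine $A_0|_V$, and hence $\theta_0$, to within $O_\delta(2^{-n})$. By \eqref{eq:Av}, $H_n(\theta_0|\mathcal X)\le\delta n+o(n)$. Also $I(g_0;\mathcal X)\le(r+1)I(g_0;[x_0]_n)=o(n)$, by conditional independence. As $\delta$ is arbitrary,
\[
H_n(\theta_0)=o(n).
\]

\emph{Step 5: recurrence.}
Some interval $J$ of length $2^{-n}$ contains $\theta_0$ with probability $\pi_n\ge2^{-H_n(\theta_0)}=2^{-o(n)}$. Fix $t_*$ so that any $t_*$ consecutive pieces $\xi_j'$ contain at least one letter. The events $\{\theta_{it_*}\in J\}$, $0\le i\le1/\pi_n$, have total probability greater than $1$. So two of them occur together with positive probability. Summing \eqref{eq:theta} between the two times gives the required $q_n$ and $p_n$.
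\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) the $\log\rho_i$ are integer multiples of one number, and in case (b) the $\rho_i=|\det L_i|^{1/d}$ are algebraic. In both cases the ratios are Diophantine, and Theorem~\ref{thm:awsc} gives the AWSC. So we may assume (c). Write $\ell(p)=\sum_ip_i\log\rho_i$ for a vector $p$, and let
\[
\mathcal K=\{\ell(t):\ t_i\in\Q,\ t_i\ge0\}.
\]
We must show that $\log\gamma_j\in\mathcal K$.

Let $\psi\in\Psi$ be the map of ratio $\gamma_j$, and let $z$ be its fixed point. As $F$ is nontrivial, some $\psi'\in\Psi$, of ratio $\gamma'$ say, does not fix $z$. For large $k$, the sets $\psi^k\psi'(F)$ and $\psi'\psi^k(F)$ lie near $z$ and $\psi'(z)$ respectively, so they are disjoint. The maps $\psi^k\psi'$ and $\psi'\psi^k$ have the same ratio $\gamma=\gamma_j^k\gamma'$, and their attractor is contained in $F$. Hence Theorem~\ref{thm:approx} applies to them.

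With $q_n$ and $p_n$ as in that theorem, eliminating $\log\gamma$ gives
\[
|\ell(q_{n+1}p_n-q_np_{n+1})|\le(q_n+q_{n+1})2^{-n}\le2^{-n+o(n)}.
\]
The integer vector $q_{n+1}p_n-q_np_{n+1}$ has norm at most $2^{o(n)}$. By the Diophantine condition, the left side vanishes for all large $n$. Thus $\ell(p_n)/q_n$ is eventually constant. It converges to $\log\gamma$, so $\log\gamma\in\mathcal K$.

We have shown that $\log\gamma_j+k^{-1}\log\gamma'\in\mathcal K$ for all large $k$. Now $\mathcal K$ is a finitely generated cone in the finite-dimensional $\Q$-vector space spanned by the $\log\rho_i$, $\log\gamma_j$ and $\log\gamma'$. By the Minkowski--Weyl theorem, it is the set where finitely many $\Q$-linear functionals are non-negative. Applying each functional and letting $k\to\infty$, we obtain $\log\gamma_j\in\mathcal K$.
\end{proof}

\section{Final questions}\label{sec:questions}

We expect Conjecture~\ref{conj} to hold whenever $\hdim E<1$. The following questions describe what our argument leaves open.

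\begin{itemize}
\item[(Q1)] Does every IFS on the line with $\hdim E<1$ satisfy the AWSC? Proposition~\ref{prop:beta} holds for all ratios, so the missing ingredient is a substitute for Lemma~\ref{lem:label}.
\item[(Q2)] Can the Diophantine condition be dropped from case (c)? Theorem~\ref{thm:approx} gives only approximate relations; compare the thin $\alpha\beta$-orbits constructed in \cite{Hoc2}.
\item[(Q3)] Is the word ``virtually abelian'' needed in case (b) of Theorem~\ref{thm:main}? It is needed in Theorem~\ref{thm:awsc}: two maps of $\R^3$ with a common fixed point, whose rotations generate a free semigroup, violate the AWSC however small their ratios are.
\end{itemize}

\end{document}
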